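\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3.5cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\bt}{\mathbf t}
\newcommand{\LL}{\mathsf L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Der}{\mathbf D}
\DeclareMathOperator{\hocolim}{Hocolim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
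\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\cf}{cf}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\renewcommand{\themaincorollary}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{mainquestion}{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Smashing $t$-structures, Grothendieck hearts\\ and large cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Saor\'{\i}n, \v{S}\v{t}ov\'{\i}\v{c}ek and Virili showed that a homotopically smashing $t$-structure on a strong and stable derivator is smashing and has an (Ab.5) heart. We determine when the converse is true. It holds for every derivator and every $t$-structure if G\"odel's universe $\LL$ has no greatly Mahlo cardinal, and it fails if a greatly Mahlo cardinal exists. For compactly generated derivators the same is true with weakly compact cardinals in place of greatly Mahlo ones. For left non-degenerate $t$-structures the converse holds in ZFC. As an application, we show that the coderived categories of Positselski and of Becker agree for all Grothendieck categories if $\LL$ has no greatly Mahlo cardinal, and that they differ for a module category if such a cardinal exists.
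\end{abstract}

\noindent\textbf{Key words and phrases:} $t$-structure, heart, derivator, coderived category, greatly Mahlo cardinal, square sequence.\\
\textbf{2020 Mathematics Subject Classification:} 18G80, 18E10, 18N40, 03E55, 03E75.

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $\bt=(\cU,\Sigma\cV)$ be a $t$-structure, with heart $\cH$, in the base $\D(\one)$ of a strong and stable derivator $\D$. One calls $\bt$ \emph{smashing} when the co-aisle $\cV$ is closed under coproducts, and \emph{homotopically smashing} when $\cV$ is closed under directed homotopy colimits. Saor\'{\i}n, \v{S}\v{t}ov\'{\i}\v{c}ek and Virili \cite[Thm.\,B and Prop.\,7.2]{SSV} proved the implication
\begin{equation}\tag{$*$}\label{star}
\bt\text{ is homotopically smashing}\quad\Longrightarrow\quad \bt\text{ is smashing and $\cH$ is (Ab.5)}.
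\end{equation}
They also proved that $\cH$ is then a Grothendieck category, provided $\D$ comes from a combinatorial model category \cite[Thm.\,C]{SSV}; compare \cite[Rem.\,1.3.5.23]{HA}. Neither condition on the right of \eqref{star} suffices alone: see \cite[Ex.\,8.2]{SSV} for the first, and any non-smashing Bousfield localization for the second. Both are visible in the triangulated category, whereas the left hand side refers to the enhancement. This suggests the following problem.

\begin{mainquestion}\label{q1}
Is the implication \eqref{star} an equivalence?
\end{mainquestion}

The closest result that we know is due to Laking \cite[Thm.\,4.6]{Lak}. She showed that a smashing $t$-structure with Grothendieck heart is homotopically smashing under two assumptions: $\D(\one)$ is compactly generated, and $\bt$ is \emph{left non-degenerate}, that is, $\bigcap_n\Sigma^n\cU=0$. Later, Saor\'{\i}n and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{SS} used pure-injective objects to characterize, in a large class of triangulated categories, the $t$-structures whose heart is Grothendieck and whose cohomological functor preserves coproducts. Their conditions concern the cohomological functor, which does not detect $\bigcap_n\Sigma^n\cU$.

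Left degenerate $t$-structures occur naturally, for example on coderived categories. These come in two versions. A complex in a Grothendieck category is \emph{Positselski-coacyclic} \cite{Pos} if it lies in the smallest triangulated subcategory of the homotopy category that is closed under coproducts and contains the totalizations of short exact sequences of complexes. It is \emph{Becker-coacyclic} \cite{Bec} if all its morphisms to complexes of injectives are null-homotopic. The first condition implies the second. The converse is recorded as an open problem in \cite{PS1,PS2,Phil}, and it turns out to be closely tied to Question~\ref{q1}.

\begin{mainquestion}\label{q2}
Is every Becker-coacyclic complex Positselski-coacyclic?
\end{mainquestion}

We show that the answers to both questions depend on the existence of large cardinals, and we identify these cardinals exactly. Write $\LL$ for the constructible universe. Greatly Mahlo cardinals (Definition~\ref{def.mahlo}) lie strictly between Mahlo cardinals and weakly compact ones. Our first result is proved in Section~\ref{sec.coaisle}.

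\begin{maintheorem}\label{thmA}
Let $\D$ be a strong and stable derivator and $\bt$ a $t$-structure in $\D(\one)$. Assume one of the following:
\begin{enumerate}[\rm(1)]
\item $\LL$ has no greatly Mahlo cardinal;
\item $\LL$ has no weakly compact cardinal, and $\D(\one)$ is compactly generated;
\item $\bt$ is left non-degenerate.
\end{enumerate}
Then $\bt$ is homotopically smashing if, and only if, it is smashing and its heart is \textup{(Ab.5)}.
\end{maintheorem}

Case (1) puts no condition on $\D$ or on $\bt$. Case (3) is an easy dimension shifting argument, and the substance of the theorem lies in (1) and (2). If $\D$ comes from a combinatorial model category, then ``(Ab.5)'' may be replaced by ``Grothendieck'', by \cite[Thm.\,C]{SSV}. The set-theoretic assumptions are sharp, as we prove in Section~\ref{sec.examples}.

\begin{maintheorem}\label{thmB}
In each of the following cases there is a smashing $t$-structure with Grothendieck heart whose co-aisle is not closed under homotopy colimits of chains of length $\kappa$:
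\begin{enumerate}[\rm(1)]
\item in the homotopy category of a suitable combinatorial stable model category, if $\kappa$ is greatly Mahlo;
\item in the derived category of a suitable Boolean ring, if $\kappa$ is weakly compact.
\end{enumerate}
\end{maintheorem}

\begin{maincorollary}\label{corC}
In $\LL$, the implication \eqref{star} is always an equivalence if, and only if, there is no greatly Mahlo cardinal. The existence of a counterexample is equiconsistent with the existence of a greatly Mahlo cardinal. For compactly generated derivators, both statements hold with ``weakly compact'' in place of ``greatly Mahlo''.
\end{maincorollary}

In particular, unless weakly compact cardinals are inconsistent, ZFC does not decide whether non-degeneracy can be dropped from Laking's theorem. Behind these results is a statement about Abelian categories, which also answers Question~\ref{q2}. Call a subcategory \emph{thick} if it contains $0$ and has the two-out-of-three property for short exact sequences.

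\begin{maintheorem}\label{thmD}
Consider the following assertions:
\begin{enumerate}[\rm(1)]
\item $\LL$ has no greatly Mahlo cardinal;
\item in every \textup{(Ab.5)} category, every thick subcategory closed under coproducts is closed under directed colimits;
\item in every Grothendieck category, every Becker-coacyclic complex is Positselski-coacyclic;
\item the same holds in every category of modules over a ring;
\item there is no greatly Mahlo cardinal.
\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)\Rightarrow(5)$. In $\LL$, all five are equivalent.
\end{maintheorem}

Let us describe the method. The colimit of a chain of length $\kappa$ is a tensor product with the constant functor $\Z$ on $\kappa^{\rm op}$. So the problem is whether $\Z$ can be built from projective functors by means of coproducts, short exact sequences and shorter colimits. Every tree order on $\kappa$ gives an approximation to $\Z$. The key Lemma~\ref{lem.MV} says that, up to an error of finite projective dimension, such an approximation only depends on the behaviour of the tree at ordinals of uncountable cofinality. We combine this with Jensen's square sequences in an induction on the Mahlo rank of $\kappa$. For the counterexamples, we follow a cocycle through a hypothetical construction of the constant functor, and reflect it to a smaller cardinal at each step.

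Several ideas come from earlier work. The trees of Lemma~\ref{lem.hull} are a simple instance of Jensen's construction of coherent sequences by Skolem hulls \cite{Jen}. The use of one Mahlo degree for each dimension in Lemma~\ref{lem.support} is modelled on Schmerl's partition theorem \cite{Sch}. Bergfalk and Lambie-Hanson \cite{BL} showed that the higher \v{C}ech cohomology of a regular cardinal vanishes when the cardinal is weakly compact, and that in $\LL$ it is otherwise non-zero wherever possible. Lemma~\ref{lem.wc} is a variant of their vanishing theorem.

\section{Preliminaries and notation}

This section lists the known results that we use. We work in ZFC, reading statements about all derivators or all Abelian categories as schemes. Subcategories are full and closed under isomorphisms.

\subsection{Abelian categories}

\head{Chains.} A \emph{$\kappa$-chain} is a diagram indexed by the ordinal $\kappa$. A directed set of infinite cardinality $\mu$ is the union of a $\mu$-chain of directed subsets of smaller cardinality \cite[Lem.\,1.6]{AR}. Hence, to prove that a subcategory is closed under (or that a functor preserves) directed colimits of size at most $\mu$, it suffices to treat $\kappa$-chains for infinite regular $\kappa\le\mu$.

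Let $X$ be a $\kappa$-chain in an (Ab.5) category. If $\kappa=\omega$, there is an exact sequence
\begin{equation}\label{eq.tel}
0\longrightarrow\coprod X_n\xrightarrow{\,1-\mathrm{shift}\,}\coprod X_n\longrightarrow\varinjlim X\longrightarrow0.
\end{equation}
In general, as in \cite[Prop.\,3.1]{Gil}, we consider the exact sequences
\begin{equation}\label{eq.mono}
0\longrightarrow K_\beta\longrightarrow\coprod_{\alpha\le\beta}X_\alpha\longrightarrow X_\beta\longrightarrow0\qquad(\beta<\kappa).
\end{equation}
The $K_\beta$ form a chain of monomorphisms, and the colimit of \eqref{eq.mono} is exact with middle term $\coprod_{\alpha<\kappa}X_\alpha$.

\head{Thick subcategories.} A thick subcategory closed under coproducts is closed under summands: if $A\oplus B$ belongs to it and $S=(A\oplus B)^{(\omega)}$, then $A\oplus S\cong S$.

\head{Coacyclic complexes.} In a Grothendieck category, the Becker-coacyclic complexes form the closure of the contractible complexes under extensions and directed colimits \cite[Sec.\,7]{PS2}.

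\subsection{$t$-Structures on derivators}

We follow the notation of \cite{SSV}. Thus $\cU$ consists of the objects in degrees $\le0$, $\cV$ of those in degrees $\ge1$, and $H^n$ denotes cohomology with values in $\cH$. For a strong and stable derivator $\D$, a $t$-structure $\bt$ in $\D(\one)$ and a small category $I$, we need the following facts.
\begin{enumerate}[(F1)]
\item The coherent diagrams with all components in $\cU$, respectively $\cV$, define a $t$-structure $\bt_I=(\cU_I,\Sigma\cV_I)$ in $\D(I)$. Its heart is equivalent to $\cH^I$ via the diagram functor \cite[Thm.\,A]{SSV}. We identify these two categories.
\item For $Y\in\cH^I$, we have $\hocolim_IY\in\cU$, and $H^0(\hocolim_IY)$ is the colimit of $Y$ in $\cH$ \cite[Prop.\,5.2 and Lem.\,7.3]{SSV}.
\item If $C\in\D(\one)$ is compact, then $\Hom(C,-)$ sends directed homotopy colimits to directed colimits \cite[Coro.\,6.10]{SSV}.
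\item A triangulated subcategory of $\D(\one)$ closed under coproducts is closed under homotopy colimits \cite[Thm.\,7.13]{PSh}.
\item Restriction to a cofinal subset of a directed set does not change the homotopy colimit. This is because the relevant slices are directed, hence contractible \cite[Sec.\,3]{GPS}.
\end{enumerate}

\subsection{Set theory}

``Club'' means closed and unbounded, and $\acc(C)$ is the set of limit points of $C$ below $\sup C$. We often use the following elementary fact, for $\beta$ regular and uncountable.
\begin{enumerate}
\item[(Tr)] If $S\cap\alpha$ is stationary in $\alpha$ for stationarily many regular uncountable $\alpha<\beta$, then $S\cap\beta$ is stationary in $\beta$.
\end{enumerate}

\begin{definition}\label{def.mahlo}
Let $\kappa$ be a regular uncountable cardinal and $\lhd$ a well-ordering of the set $\kappa$. By recursion along $\lhd$, define $E_\xi$, for $\xi<\kappa$, as the set of regular uncountable cardinals $\beta<\kappa$ such that
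\[
E_\zeta\cap\beta\text{ is stationary in }\beta\text{ for all }\zeta<\beta\text{ with }\zeta\lhd\xi.
\]
We call $\kappa$ \emph{weakly greatly Mahlo} if, for every $\lhd$, all the sets $E_\xi$ are stationary in $\kappa$. If $\kappa$ is also inaccessible, it is \emph{greatly Mahlo}.
\end{definition}

This is the notion of \cite{BTW}: the Mahlo operation can be iterated $\kappa^+$ times, with diagonal intersections at limits. The two notions agree in $\LL$, by GCH. We use three classical theorems.
\begin{enumerate}[(S1)]
\item \emph{Global square} (\cite[Sec.\,5]{Jen}, see also \cite{FK}). In $\LL$ there are clubs $C_\beta\subseteq\beta$, one for each singular limit ordinal $\beta$, such that $\otp C_\beta<\beta$, and every $\alpha\in\acc(C_\beta)$ is singular with $C_\alpha=C_\beta\cap\alpha$.
\item (\cite[(1.10)]{Tod}, building on \cite{Jen}.) If a regular uncountable $\kappa$ is not weakly compact in $\LL$, then $\square(\kappa)$ holds. That is, there are clubs $C_\beta\subseteq\beta$, for all limit $\beta<\kappa$, with $C_\alpha=C_\beta\cap\alpha$ whenever $\alpha\in\acc(C_\beta)$, and no club $C\subseteq\kappa$ satisfies $C\cap\alpha=C_\alpha$ for all $\alpha\in\acc(C)$.
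\item (See \cite[Sec.\,4]{Kan}.) If $\kappa$ is weakly compact, then for every family of at most $\kappa$ subsets of $\kappa$ there is a proper $\kappa$-complete filter on $\kappa$ that contains all final segments, and contains each member of the family or its complement.
\end{enumerate}

\section{Weights and trees}\label{sec.trees}

Throughout this section $\kappa$ is a regular uncountable cardinal. We introduce the functors on $\kappa^{\rm op}$ that control colimits of $\kappa$-chains, and we study those that arise from trees.

\subsection{Weights}

A \emph{weight} is a functor $W\colon\kappa^{\rm op}\to\mathrm{Ab}$. We denote by $\cW$ the category of weights with torsion-free values. For an interval $J\subseteq\kappa$, let $\Z J$ be the weight that is constant with value $\Z$ on $J$ and zero elsewhere, and write $\Z$ for $\Z[0,\kappa)$. The weights $\Z[0,\alpha]$ are projective generators. We write $W_{<\gamma}$ for the subweight that agrees with $W$ below $\gamma$ and vanishes elsewhere. Filtrations are always well-ordered and continuous.

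\begin{lemma}\label{lem.tensor}
Let $X$ be a $\kappa$-chain of monomorphisms in an \textup{(Ab.5)} category $\cA$. Let $\Phi$ be the colimit preserving functor from weights to $\cA$ that sends the chain $(\Z[0,\alpha])_{\alpha<\kappa}$ to $X$. Then $\Phi(\Z[0,b))=\varinjlim_{\alpha<b}X_\alpha$ for $b\le\kappa$, and $\Phi$ is exact on $\cW$.
\end{lemma}
\begin{proof}
The first assertion is clear. The left derived functors $L_n\Phi$ preserve directed colimits, because the canonical free resolution does and $\cA$ is (Ab.5). Hence $L_n\Phi$ vanishes on $\Z[0,a)$ for $n>0$. Since $\varinjlim_{\alpha<a}X_\alpha\to X_a$ is a monomorphism, it also vanishes on $\Z\{a\}=\Z[0,a]/\Z[0,a)$, and so on $A\otimes\Z\{a\}$ for every torsion-free group $A$. Any $W\in\cW$ is filtered by the $W_{<\gamma}$, with factors of this last form. Thus $L_n\Phi(W)=0$ for $n>0$.
\end{proof}

\begin{definition}
A subcategory $\cC\subseteq\cW$ is \emph{admissible} if it contains all the $\Z[0,\alpha]$, is closed under coproducts, and has the two-out-of-three property for short exact sequences in $\cW$. It is \emph{strongly admissible} if it is also closed under colimits of chains of length less than $\kappa$.
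\end{definition}

An admissible class is closed under summands, so it contains every $W\in\cW$ of finite projective dimension. A strongly admissible class contains $\Z J$ for every bounded interval $J$, and it is closed under filtrations of length less than $\kappa$.

\subsection{Trees}

\begin{definition}
A \emph{tree} $T$ is a family $(P_\beta)_{\beta<\kappa}$ in which $P_\beta$ is a closed subset of $\beta$, and $P_\alpha=P_\beta\cap\alpha$ for all $\alpha\in P_\beta$. We order $\kappa$ by declaring $\alpha<_T\beta$ when $\alpha\in P_\beta$, and we put
\[
s(\beta):=\sup\{\alpha+1:\alpha\in P_\beta\},\qquad
\Lambda(T):=\{\beta:\cf\beta>\omega\text{ and }s(\beta)=\beta\}.
\]
Inclusions and intersections of trees refer to the sets $P_\beta$.
\end{definition}

An intersection of two trees is a tree. As $P_\beta$ is closed, $s(\beta)$ is zero, a successor, or $\beta$ itself.

Let $\Z[T]$ be the weight with one generator $e_\beta$ at each $\beta<\kappa$, subject to the relations $e_\beta|_\alpha=e_\alpha$ for $\alpha\in P_\beta$. Its value at $\xi$ is the free Abelian group on
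\[
T(\xi):=\{\beta:s(\beta)\le\xi\le\beta\}.
\]
Indeed, the relations identify each $\beta\ge\xi$ with exactly one element of $T(\xi)$, namely the least element of $(P_\beta\cup\{\beta\})\setminus\xi$. The same rule defines restriction maps $T(\xi')\to T(\xi)$ for $\xi\le\xi'$.

If $D\subseteq\kappa$ is downward closed for $<_T$, the $e_\beta$ with $\beta\in D$ generate a subweight $\Z[D]$, with basis $T(\xi)\cap D$ at $\xi$. If $D\subseteq D'$ are downward closed and $D'\setminus D$ is an antichain, then
\begin{equation}\label{eq.antichain}
\Z[D']/\Z[D]\cong\coprod_{\beta\in D'\setminus D}\Z[s(\beta),\beta].
\end{equation}
In particular, the initial segments of $\kappa$ give a \emph{standard filtration} of $\Z[T]$, whose $\beta$-th factor is $\Z[s(\beta),\beta]$. An inclusion $T'\subseteq T$ gives a filtered map $\Z[T']\to\Z[T]$, $e_\beta\mapsto e_\beta$. On the $\beta$-th factors it is the projection $\Z[s'(\beta),\beta]\to\Z[s(\beta),\beta]$.

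The next lemma is a Mayer--Vietoris principle for trees.

\begin{lemma}\label{lem.MV}
Let $T^0,T^1\subseteq T$ be trees with $\Lambda(T)\subseteq\Lambda(T^0)\cup\Lambda(T^1)$, and put $T^{01}:=T^0\cap T^1$. If an admissible class $\cC$ contains $\Z[T^0]$, $\Z[T^1]$ and $\Z[T^{01}]$, then it contains $\Z[T]$.
\end{lemma}
\begin{proof}
The sum and the difference of the canonical maps give a filtered complex
\[
\Z[T^{01}]\xrightarrow{\ g\ }\Z[T^0]\oplus\Z[T^1]\xrightarrow{\ f\ }\Z[T].
\]
The map $f$ is surjective on all factors. So it is surjective, and its kernel $N$ is filtered by the kernels $N_\beta$ of the maps induced on factors. It suffices to show that $N\in\cC$.

Fix $\beta$, and let $s^{01}\le s^0,s^1\le s$ be the values at $\beta$ of the functions $s$ of the four trees. Put $m:=\min(s^0,s^1)$ and $m':=\max(s^0,s^1)$. Evaluating at each $\xi\le\beta$, we see that the induced map $g_\beta\colon\Z[s^{01},\beta]\to N_\beta$ has kernel $\Z[s^{01},m)$ and cokernel $\Z[m',s)$.

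Let $[a,b)$ be one of these two intervals, and suppose it is not empty. Then $a<\beta$, so $a$ is zero or a successor. We claim that $\cf b\le\omega$. Otherwise $b=\beta$ and $\cf\beta>\omega$. For the first interval, this means that $P^0_\beta$ and $P^1_\beta$ are clubs in $\beta$, so that $s^{01}=\beta$. For the second, it means that $\beta\in\Lambda(T)$, so that $m'=\beta$. In both cases $[a,b)$ would be empty, which proves the claim. Now $\Z[0,a)$ is projective, and $\Z[0,b)$ has projective dimension at most one by \eqref{eq.tel}. Hence both the kernel and the cokernel of $g_\beta$ have projective dimension at most one.

For each $\beta$ choose an epimorphism $Q_\beta\to N_\beta$ with $Q_\beta$ projective, and lift it to the corresponding term of the filtration of $N$. We obtain a filtered map
\[
\Z[T^{01}]\oplus\coprod_{\beta<\kappa}Q_\beta\longrightarrow N
\]
that is surjective on all factors. Its kernel $N'$ has a filtration whose $\beta$-th factor is an extension of the projective weight $\ker(Q_\beta\to\operatorname{coker}g_\beta)$ by $\ker g_\beta$. These factors have projective dimension at most one, and so does $N'$, by Auslander's lemma \cite{Aus}. Therefore $N'\in\cC$, and then $N\in\cC$.
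\end{proof}

\begin{lemma}\label{lem.special}
Let $T$ be a tree with $\otp P_\beta<\beta$ for all limit ordinals $\beta>0$. Then $\Z[T]$ belongs to every strongly admissible class.
\end{lemma}
\begin{proof}
Call $\otp P_\beta$ the \emph{height} of $\beta$; it is at most $\beta$. Given $\beta$, let $\beta_0$ be the least element of $P_\beta\cup\{\beta\}$. Let $\beta_{n+1}$ be the element of this set of height $\beta_n+1$, if there is one. This sequence is strictly increasing. If it were infinite, its supremum $\delta$ would lie in $P_\beta\cup\{\beta\}$ and have height $\delta$, contrary to the hypothesis. So it is finite.

If $\alpha<_T\beta$ and $\alpha_n$ is defined, then $\beta_n=\alpha_n$. Hence the sets $D_n:=\{\beta:\beta_n\text{ is undefined}\}$ are downward closed. They increase from $D_0=\emptyset$ and their union is $\kappa$. Moreover, $\Z[D_{n+1}]/\Z[D_n]$ is a coproduct indexed by the value $t$ of $\beta_n$. The nodes that contribute to the $t$-th summand have height at most $t$. Filtering by height and using \eqref{eq.antichain}, we see that this summand has a filtration of length at most $t+1<\kappa$, whose factors are coproducts of bounded intervals. Thus each summand lies in the given class, and so does $\Z[T]$.
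\end{proof}

\subsection{A tree in the constructible universe}

Lemma~\ref{lem.special} and (S1) will take care of singular ordinals. For regular cardinals we need a coherent way of choosing witnesses to non-stationarity.

\begin{lemma}\label{lem.hull}
The following holds in $\LL$. Let $B\subseteq\kappa$, and let $E_\zeta\subseteq\kappa$ for $\zeta\in B$. Call a non-zero limit ordinal $\beta<\kappa$ \emph{active} if, for some $\zeta\in B\cap\beta$, some club in $\beta$ is disjoint from $E_\zeta$. Then there are a tree $(P_\beta)_{\beta<\kappa}$ and elements $\zeta_\beta\in B$, for $\beta$ active, such that:
\begin{enumerate}[\rm(1)]
\item $P_\beta=\emptyset$ if $\beta$ is not active;
\item every $\alpha\in P_\beta$ is active, with $\zeta_\alpha=\zeta_\beta$ and $\alpha\notin E_{\zeta_\beta}$;
\item $P_\beta$ is unbounded in $\beta$ if $\beta$ is an active regular uncountable cardinal.
\end{enumerate}
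\end{lemma}
\begin{proof}
Put $a_\beta:=\{(\zeta,\alpha)\in\beta\times\beta:\zeta\in B,\ \alpha\notin E_\zeta\}$. A \emph{witness} for $\beta$ is a pair $(\zeta,D)$, with $D$ a club in $\beta$ and $\{\zeta\}\times D\subseteq a_\beta$. For $\beta$ active, let $\eta(\beta)$ be the least $\eta$ such that $\LL_\eta$ is a model of ZF without the power set axiom and contains $\beta$, $a_\beta$ and a witness. Let $(\zeta_\beta,D_\beta)$ be the first witness in the canonical well-ordering of $\LL$. It is definable in $\LL_{\eta(\beta)}$ from $\beta$ and $a_\beta$.

For $\alpha<\beta$, let $X_\beta(\alpha)\prec\LL_{\eta(\beta)}$ consist of the elements definable with parameters from $\alpha\cup\{\beta,a_\beta\}$. Define
\[
P_\beta:=\{\alpha<\beta:X_\beta(\alpha)\cap\beta=\alpha\}.
\]
The models $X_\beta(\alpha)$ increase continuously with $\alpha$ and have cardinality $|\alpha|+\aleph_0$. Hence $P_\beta$ is closed, and (3) holds. For $\beta$ not active, put $P_\beta:=\emptyset$.

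Let $\alpha\in P_\beta$. By the condensation lemma \cite[Ch.\,II]{Dev}, the transitive collapse of $X_\beta(\alpha)$ is some $\LL_{\bar\eta}$. Its inverse is an elementary embedding $j\colon\LL_{\bar\eta}\to\LL_{\eta(\beta)}$ that fixes the ordinals below $\alpha$, with $j(\alpha)=\beta$ and $j(a_\alpha)=a_\beta$. Being a witness is absolute between transitive models, so $\alpha$ is active. The minimality of $\eta(\beta)$ is a first order property of $(\LL_{\eta(\beta)},\in,\beta,a_\beta)$, so $\bar\eta=\eta(\alpha)$. It follows that $j$ sends $(\zeta_\alpha,D_\alpha)$ to $(\zeta_\beta,D_\beta)$. Thus $\zeta_\alpha=\zeta_\beta$ and $D_\alpha=D_\beta\cap\alpha$. As $D_\beta$ is closed, it contains $\alpha$, and this proves (2). Finally, $j$ maps $X_\alpha(\alpha')$ onto $X_\beta(\alpha')$ for each $\alpha'<\alpha$. Therefore $P_\alpha=P_\beta\cap\alpha$.
\end{proof}

\section{Directed colimits in (Ab.5) categories}\label{sec.abelian}

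Here we prove the two results on Abelian categories from which cases (1) and (2) of Theorem~\ref{thmA} will follow.

\subsection{Thick subcategories}

\begin{proposition}\label{prop.Z}
Let $\kappa$ be a regular uncountable cardinal that is not greatly Mahlo in $\LL$. Then every strongly admissible class $\cC$ contains $\Z$.
\end{proposition}
\begin{proof}
In $\LL$, choose a well-ordering $\lhd$ of $\kappa$, an element $\xi^*$ and a club $C\subseteq\kappa$ disjoint from $E_{\xi^*}$. Here and below, the sets $E_\xi$ of Definition~\ref{def.mahlo} are computed in $\LL$, while $\Lambda(T)$ refers to true cofinalities. We prove by $\lhd$-induction on $\xi$ that
\begin{equation}\label{eq.induction}
\Z[T]\in\cC\quad\text{for every tree $T$ with }\Lambda(T)\cap E_\xi=\emptyset.
\end{equation}

Let $T^{\rm sg}$ be the tree with $P_\beta=\acc(C_\beta)$ if $\beta$ is a singular limit ordinal in $\LL$, where $C_\beta$ is given by (S1), and with $P_\beta=\emptyset$ otherwise. Let $T^{\rm rg}$ be the tree that Lemma~\ref{lem.hull} provides for $B=\{\zeta:\zeta\lhd\xi\}$. Given $T$ as in \eqref{eq.induction}, put
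\[
T^0:=T\cap T^{\rm sg},\qquad T^1:=T\cap T^{\rm rg}.
\]
Let $\beta\in\Lambda(T)$. If $\beta$ is singular in $\LL$, then $\beta\in\Lambda(T^{\rm sg})$. Otherwise $\beta$ is a regular uncountable cardinal of $\LL$ outside $E_\xi$. It is then active, so $\beta\in\Lambda(T^{\rm rg})$. Two clubs in $\beta$ meet in a club, and hence $\Lambda(T)\subseteq\Lambda(T^0)\cup\Lambda(T^1)$. Lemma~\ref{lem.special} applies to $T^0$ and to $T^0\cap T^1$. By Lemma~\ref{lem.MV}, it remains to show that $\Z[T^1]\in\cC$.

For $\zeta\lhd\xi$, let $D_\zeta$ be the union of the sets $P^1_\beta$ with $\beta$ active and $\zeta_\beta=\zeta$. By Lemma~\ref{lem.hull}(2), the $D_\zeta$ are pairwise disjoint, they are downward closed in $T^1$, and $D_\zeta\cap E_\zeta=\emptyset$. Let $T_\zeta$ be the tree obtained from $T^1$ by replacing $P^1_\beta$ with $\emptyset$ for all $\beta\notin D_\zeta$. Then $\Lambda(T_\zeta)\subseteq D_\zeta$, so $\Z[T_\zeta]\in\cC$ by the inductive hypothesis. Its summand $\Z[D_\zeta]$ is therefore in $\cC$. The nodes outside $\bigcup_\zeta D_\zeta$ are maximal in $T^1$, so they form an antichain. By \eqref{eq.antichain}, the quotient of $\Z[T^1]$ by $\coprod_\zeta\Z[D_\zeta]$ is a coproduct of bounded intervals. Thus $\Z[T^1]\in\cC$, and \eqref{eq.induction} is proved.

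Now take the tree with $P_\beta=C\cap\beta$ for $\beta\in C$, and $P_\beta=\emptyset$ otherwise. It satisfies $\Lambda(T)\cap E_{\xi^*}=\emptyset$, and $\Z[T]$ is the direct sum of $\Z$ and a projective weight.
\end{proof}

\begin{theorem}\label{thm.thick}
Let $\mu$ be an infinite cardinal such that no regular $\kappa\le\mu$ is greatly Mahlo in $\LL$. Let $\cK$ be a thick subcategory of an \textup{(Ab.5)} category. If $\cK$ is closed under coproducts, then it is closed under directed colimits of size at most $\mu$.
\end{theorem}
\begin{proof}
We show by induction on regular $\kappa\le\mu$ that $\cK$ contains the colimit of every $\kappa$-chain $X$ in $\cK$. For $\kappa=\omega$ use \eqref{eq.tel}. Let $\kappa>\omega$. By \eqref{eq.mono} we may assume that $X$ is a chain of monomorphisms. By Lemma~\ref{lem.tensor} and the inductive hypothesis, the class $\{W\in\cW:\Phi(W)\in\cK\}$ is strongly admissible. It contains $\Z$ by Proposition~\ref{prop.Z}, and $\Phi(\Z)=\varinjlim X$.
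\end{proof}

\subsection{$\delta$-Functors}

For functors with values in Abelian groups, an element of a coproduct has finite support. This allows us to go further.

\begin{theorem}\label{thm.delta}
Let $\mu$ be an infinite cardinal such that no regular $\kappa\le\mu$ is weakly compact in $\LL$. Let $(F^n\colon\cA\to\mathrm{Ab})_{n\in\Z}$ be an exact $\delta$-functor on an \textup{(Ab.5)} category. If all the $F^n$ preserve coproducts, then they preserve directed colimits of size at most $\mu$.
\end{theorem}
\begin{proof}
Let $X$ be a $\kappa$-chain, with $\kappa\le\mu$ regular. If $\kappa=\omega$, apply $F$ to \eqref{eq.tel}. Let $\kappa>\omega$. The functors $F^n$ preserve the colimit of the middle terms of \eqref{eq.mono}. By the five lemma, we may thus assume that $X$ is a chain of monomorphisms. For $W\in\cW$ define
\[
G^n(W):=\varinjlim_{\gamma<\kappa}F^n\Phi(W/W_{<\gamma}).
\]
By Lemma~\ref{lem.tensor}, this is an exact $\delta$-functor on $\cW$. It preserves coproducts, and $G^n(W)\cong G^n(W/W_{<\gamma})$ for each $\gamma$. Hence the weights killed by all the $G^n$ form an admissible class $\cC$. We have $G^n(\Z)=\varinjlim_\alpha F^n((\varinjlim X)/X_\alpha)$, so the theorem will follow once we show that $\Z\in\cC$.

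Take a sequence $(C_\beta)$ as in (S2). Let $T$ be the tree with $P_\beta=\acc(C_\beta)$ for limit $\beta$, and $P_\beta=\emptyset$ otherwise. It has no chain that is unbounded in $\kappa$, since the union of the $C_\beta$ along such a chain would be a club of the kind excluded in (S2). Furthermore, $\Lambda(T)$ contains all ordinals below $\kappa$ of uncountable cofinality. The usual order of $\kappa$ is a tree containing $T$, and its weight is $\Z$. By Lemma~\ref{lem.MV}, with $T^0=T^1=T$, it is enough to show that $W:=\Z[T]$ lies in $\cC$.

Suppose that $0\ne x\in G^n(W)$. For each $\gamma$ we have $W/W_{<\gamma}=\coprod_{t\in T(\gamma)}W^{\gamma,t}$, where $W^{\gamma,t}$ is spanned by the nodes that restrict to $t$. So $G^n(W)=\coprod_tG^n(W^{\gamma,t})$, and $x$ has a finite non-empty support $S_\gamma\subseteq T(\gamma)$. For $\gamma<\gamma'$, the decomposition at $\gamma'$ refines the one at $\gamma$, so restriction maps $S_{\gamma'}$ into $S_\gamma$. An inverse limit of finite non-empty sets is not empty. An element $(t_\gamma)$ of $\varprojlim S_\gamma$ is a chain in $T$ with $t_\gamma\ge\gamma$, which is a contradiction.
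\end{proof}

\section{From the heart to the co-aisle}\label{sec.coaisle}

In this section we fix a strong and stable derivator $\D$, a smashing $t$-structure $\bt$ in $\D(\one)$ with (Ab.5) heart $\cH$, and a directed set $I$. Then $\cH$ is closed under coproducts in $\D(\one)$, and the functors $H^n$ preserve coproducts. The same is true for $\bt_I$. Put
\[
\cK_I:=\{Y\in\cH^I:\hocolim_IY\in\cH\}.
\]

\begin{lemma}\label{lem.K}
The following assertions hold.
\begin{enumerate}[\rm(1)]
\item $H^n(\hocolim_IY)=0$ for all $Y\in\cH^I$ and $n\neq0$.
\item $\cK_I$ is a thick subcategory of $\cH^I$ closed under coproducts.
\item Every $Y\in\cH^I$ is a colimit of objects of $\cK_I$, indexed by the finite subsets of $I$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1). Write $h^n:=H^n\circ\hocolim_I$. This is an exact $\delta$-functor on $\cH^I$. By (F2), $h^n=0$ for $n>0$, and $h^0=\varinjlim$ is exact. The counits give an exact sequence $0\to Y'\to P\to Y\to0$ in $\cH^I$ with $P=\coprod_{i\in I}i_!Y_i$. Here $\hocolim_IP=\coprod_iY_i\in\cH$. Hence $h^{-1}(Y)=0$, and $h^{-n-1}(Y)\cong h^{-n}(Y')$ for $n\ge1$. We conclude by induction on $n$.

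\smallskip\noindent
(2). Closure under coproducts is clear. If two terms of a short exact sequence are in $\cK_I$, then the homotopy colimit of the third lies in $\cU\cap\Sigma^2\cV$. By (1) it lies in $\cH$.

\smallskip\noindent
(3). For a finite $F\subseteq I$, let $Y^F_i$ be the colimit in $\cH$ of the $Y_j$ with $j\in F$ and $j\le i$. Then $Y=\varinjlim_FY^F$. Let $i$ be an upper bound of $F$. The restriction of $Y^F$ to $\{j:j\ge i\}$ has invertible transition maps, so it is isomorphic to $i_!Y^F_i$. By (F5), $\hocolim_IY^F\cong Y^F_i\in\cH$.
\end{proof}

\begin{lemma}\label{lem.coaisle}
If $\cK_I=\cH^I$, then $\hocolim_I\mathscr Y\in\cV$ for every $\mathscr Y\in\cV_I$.
\end{lemma}
\begin{proof}
The truncation $\mathscr Y_n:=\tau^{\le n}\mathscr Y$ is a finite extension of objects of $\Sigma^{-j}\cH^I$, with $1\le j\le n$. So $\hocolim_I\mathscr Y_n\in\cV$. Let $\mathscr M$ be the cone of $1-\mathrm{shift}$ on $\coprod_n\mathscr Y_n$. Then $\hocolim_I\mathscr M$ is the cone of $1-\mathrm{shift}$ on $\coprod_n\hocolim_I\mathscr Y_n$. It lies in $\Sigma\cV$, and its $H^0$ vanishes by \eqref{eq.tel}. Hence it lies in $\cV$.

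Again by \eqref{eq.tel}, the maps $\mathscr Y_n\to\mathscr Y$ induce a map $\mathscr M\to\mathscr Y$ that is invertible on all cohomology objects. Its cone $\mathscr R$ lies in $\Sigma^2\cV_I$ and has zero cohomology. Thus the components of $\mathscr R$ belong to $\bigcap_{n\in\Z}\Sigma^n\cV$, which is a triangulated subcategory closed under coproducts. By (F4), $\hocolim_I\mathscr R\in\cV$. The claim follows, as $\cV$ is closed under extensions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
One implication is \eqref{star}. For the other, by Lemma~\ref{lem.coaisle}, we must show that $\cK_I=\cH^I$ for every directed set $I$.

In case (1), apply Theorem~\ref{thm.thick} to $\cK_I\subseteq\cH^I$, using Lemma~\ref{lem.K}(2,3).

In case (2), let $Y\in\cH^I$ and let $C$ be compact. The functors $\Hom(C,\Sigma^n-)$ form a coproduct preserving exact $\delta$-functor on $\cH$. By (F3) and Theorem~\ref{thm.delta}, they all invert the truncation map $\hocolim_IY\to\varinjlim_IY$ of (F2). Since the compact objects generate, this map is invertible.

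In case (3), Lemma~\ref{lem.K}(1) gives $\tau^{\le-1}\hocolim_IY\in\bigcap_n\Sigma^n\cU=0$.
\end{proof}

\begin{remark}
The proof is local in the size of $I$. With no global assumption, $\cV$ is closed under homotopy colimits of shape $I$ as soon as no regular $\kappa\le|I|$ is greatly Mahlo in $\LL$ (or weakly compact in $\LL$, in the compactly generated case).
\end{remark}

\section{Cocycles on large cardinals}\label{sec.cocycles}

We now prepare the counterexamples. To avoid signs we work over $k=\mathbb F_2$. For a limit ordinal $\beta$, let $\cG_\beta$ be the Grothendieck category of functors from $\beta^{\rm op}$ to $k$-vector spaces. We define $k[0,\xi]$ as for weights, and we write $k$ for the constant functor.

For a complex $A$ in $\cG_\beta$, consider the double complex
\[
C^{p,q}=\prod_{\xi_0<\dots<\xi_p<\beta}A^q(\xi_0),\qquad
(\delta z)(\xi_0,\dots,\xi_{p+1})=\sum_{j=0}^{p+1}z(\xi_0,\dots,\widehat{\xi_j},\dots,\xi_{p+1})|_{\xi_0}.
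\]
Let $C(\beta,A)$ be its \emph{direct sum} totalization, with differential $d$. This is an exact functor of $A$. A cochain has \emph{length $\le n$} if its components with $p\ge n$ vanish, so every cochain has finite length. If $A=\coprod_{i\in I}A_i$ and $F\subseteq I$, then $\pi_F$ denotes the projection that kills the summands indexed by $F$.

For $\alpha<\beta$, define $h_\alpha z$ and $\epsilon_\alpha z$ in $C(\alpha,A|_\alpha)$ by
\[
(h_\alpha z)(\xi_0,\dots,\xi_p):=z(\xi_0,\dots,\xi_p,\alpha),\qquad(\epsilon_\alpha z)(\xi):=z(\alpha)|_\xi.
\]
Here $\epsilon_\alpha z$ has only a component with $p=0$, and $h_\alpha$ lowers length by one. Expanding the equation $dz=0$ at tuples that end in $\alpha$ gives, for every cocycle $z$,
\begin{equation}\label{eq.homotopy}
z|_\alpha=dh_\alpha z+\epsilon_\alpha z.
\end{equation}

\subsection{Weakly compact cardinals}

\begin{lemma}\label{lem.wc}
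If $\kappa$ is weakly compact, then $\coprod_iC(\kappa,A_i)\to C(\kappa,\coprod_iA_i)$ is a quasi-isomorphism for every family $(A_i)_{i\in I}$ of complexes in $\cG_\kappa$.
\end{lemma}
\begin{proof}
Projecting to the summands shows injectivity on cohomology. For surjectivity we prove the following, by induction on $n$ and for all families at once: if $z$ is a cocycle of length $\le n$, then $\pi_Fz$ is a coboundary for some finite $F$. This is trivial for $n=0$.

Let $n\geq1$. For each increasing tuple $\bar\xi$, possibly empty, and each $i\in I$, let $S_{\bar\xi,i}$ be the set of $\alpha$ above $\bar\xi$ such that the $i$-th component of $z(\bar\xi,\alpha)$ is non-zero. At most $\kappa$ of these sets are non-empty, so (S3) gives a filter $\cF$ that decides all of them. For fixed $\bar\xi$, only finitely many $S_{\bar\xi,i}$ belong to $\cF$, because $\cF$ is countably complete and each $z(\bar\xi,\alpha)$ has finite support. Let $F_0:=\{i:S_{\emptyset,i}\in\cF\}$.

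Embed $A_i$ diagonally in the reduced power $B_i:=A_i^\kappa/\cF$, taken pointwise. By the above, the classes of the families $(\pi_{F_0}h_\alpha z)_{\alpha<\kappa}$ define a cochain $y\in C(\kappa,\coprod_iB_i)$ of length $\le n-1$. By \eqref{eq.homotopy}, $dy=\pi_{F_0}z$. So $y$ is a cocycle modulo $\coprod_iA_i$, and we may apply the inductive hypothesis to the family $(B_i/A_i)$. We get a finite $F\supseteq F_0$ and $w\in C(\kappa,\coprod_iB_i)$ such that $x:=\pi_Fy+dw$ has values in $\coprod_iA_i$. Then $dx=\pi_Fz$.
\end{proof}

\subsection{Greatly Mahlo cardinals}

Call a complex in $\cG_\kappa$ \emph{basic} if it is contractible, or acyclic and bounded below, or a stalk complex $k[0,\xi]$ with $\xi<\kappa$. Let $\cN$ be the smallest thick subcategory of the category of complexes in $\cG_\kappa$ that is closed under coproducts and contains the basic complexes. It is closed under shifts, cones and homotopy equivalences. It also contains the totalization of any short exact sequence of complexes, as this is an extension of two contractible complexes. Hence $\cN$ contains all Positselski-coacyclic complexes.

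\begin{proposition}\label{prop.notN}
If $\kappa$ is weakly greatly Mahlo, then $k\notin\cN$.
\end{proposition}

The proof takes up the rest of this section. We assume that $k\in\cN$ and fix the following data.

\begin{notation}
There are a set $\cX$ of complexes containing $k$, and a rank function $\rho$ from $\cX$ to the ordinals, such that every $A\in\cX$ is of one of three kinds:
\begin{itemize}
\item $A$ is basic;
\item $A$ is a term of a short exact sequence whose other two terms are members of $\cX$ of smaller rank;
\item $A$ is a coproduct of members of $\cX$ of smaller rank.
\end{itemize}
Indeed, the complexes that belong to some such set form a thick subcategory closed under coproducts.

Take a large regular $\theta$ and an elementary submodel $M\prec H_\theta$ of cardinality $\kappa$, with $\kappa\cup\{\kappa,k,\cX,\rho\}\subseteq M$. Fix a bijection $e\colon\kappa\to M$ and put $M_\beta:=e[\beta]$. Let $C\subseteq\kappa$ be a club of ordinals $\beta$ with $M_\beta\prec M$, $M_\beta\cap\kappa=\beta$ and $\kappa,k,\cX,\rho\in M_\beta$. Choose a well-ordering $\lhd$ of $\kappa$ such that $\zeta\lhd\xi$ whenever $e(\zeta)<e(\xi)$ are ordinals. For an ordinal $\sigma\in M$, put
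\[
S_\sigma:=E_{e^{-1}(\sigma)}\cap\acc(C).
\]
By Definition~\ref{def.mahlo}, the $S_\sigma$ are stationary sets of regular uncountable cardinals, they decrease as $\sigma$ grows, and
\begin{equation}\label{eq.reflect}
S_\tau\cap\beta\text{ is stationary in $\beta$ whenever }\beta\in S_\sigma,\ \tau<\sigma\text{ and }\tau\in M_\beta.
\end{equation}
\end{notation}

\head{Filtrations.} Let $\beta$ be regular and uncountable, and let $A$ be a complex in $\cG_\beta$ with at most $\beta$ elements. (An element of $A$ is an element of some $A^q(\xi)$.) By a \emph{small filtration} of $A$ we mean a family of subcomplexes $A^{(\alpha)}\subseteq A|_\alpha$, indexed by a club of $\alpha<\beta$, each with fewer than $\beta$ elements, whose sets of elements increase continuously with union $A$.

The usual closure arguments show that small filtrations exist and that any two agree on a club. They also show that, given a cochain $z$ and a decomposition $A=\coprod_iA_i$, the following hold for club many $\alpha$:
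\begin{itemize}
\item $A^{(\alpha)}$ has at most $\alpha$ elements, and the earlier terms form a small filtration of it if $\alpha$ is regular and uncountable;
\item $A^{(\alpha)}$ is \emph{homogeneous}, that is, it is the sum of its intersections with the $A_i$;
\item $z|_\alpha$ has values in $A^{(\alpha)}$.
\end{itemize}
We say that a cocycle $z$ \emph{dies at $\alpha$} if $z|_\alpha\in dC(\alpha,A^{(\alpha)})$. Up to a non-stationary set, the set of such $\alpha$ depends only on the cohomology class of $z$. In particular, a coboundary dies at club many $\alpha$.

\begin{lemma}\label{lem.support}
Let $\beta\in S_{\sigma+n+1}$ with $\sigma\in M_\beta$, and let $A=\coprod_{i\in I}A_i$ be a complex in $\cG_\beta$ with at most $\beta$ elements. Let $z\in C(\beta,A)$ be a cocycle of length $\le n$. Then, for stationarily many $\alpha\in S_\sigma\cap\beta$, there is a finite $F\subseteq I$ such that $\pi_Fz$ dies at $\alpha$.
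\end{lemma}
\begin{proof}
We use induction on $n$. For $n=0$ this is \eqref{eq.reflect}. Let $n\ge1$. By \eqref{eq.reflect}, stationarily many $\alpha\in S_{\sigma+n}\cap\beta$ satisfy $\sigma\in M_\alpha$ and the three conditions above. Fix such an $\alpha$.

Let $F_0$ be the finite support of $z(\alpha)$, and put $y:=\pi_{F_0}h_\alpha z$. By \eqref{eq.homotopy}, $dy=\pi_{F_0}z|_\alpha$, and this has values in $A^{(\alpha)}$. Choose a homogeneous subcomplex $B\subseteq A|_\alpha$, with at most $\alpha$ elements, that contains $A^{(\alpha)}$ and the values of $y$. Then $y$ defines a cocycle of length $\le n-1$ with values in $B/A^{(\alpha)}$, which is again a coproduct indexed by $I$.

Fix a small filtration of $B$. For club many $\gamma<\alpha$, the complex $B^{(\gamma)}$ is homogeneous, it contains the values of $y|_\gamma$, and $B^{(\gamma)}\cap A^{(\alpha)}=A^{(\gamma)}$. The quotients $B^{(\gamma)}/A^{(\gamma)}$ then form a small filtration of $B/A^{(\alpha)}$. By the inductive hypothesis, for stationarily many $\gamma\in S_\sigma\cap\alpha$ there are a finite $F\supseteq F_0$ and $w\in C(\gamma,B^{(\gamma)})$ such that
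\[
x:=\pi_Fy|_\gamma+dw\in C(\gamma,A^{(\gamma)}).
\]
Since $dx=\pi_Fz|_\gamma$, the cocycle $\pi_Fz$ dies at $\gamma$. We conclude by (Tr).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.notN}]
For $\beta\in C$ and a complex $A\in M_\beta$, let $A^{[\beta]}$ be the complex in $\cG_\beta$ whose elements are those of $A$ that lie in $M_\beta$. By elementarity, this operation preserves short exact sequences that belong to $M_\beta$, as well as acyclicity and contractibility. For a family in $M_\beta$, it sends $\coprod_{i\in I}A_i$ to $\coprod_{i\in I\cap M_\beta}A_i^{[\beta]}$. If $\beta\in S_0$, the $A^{[\alpha]}$ with large $\alpha\in C\cap\beta$ form a small filtration of $A^{[\beta]}$.

For $A\in\cX$, define the ordinals $u_A:=\omega^{\rho(A)+1}$ and $w_A:=u_A\cdot2$. Any finite sum of ordinals $w_B$ with $\rho(B)<\rho(A)$ is smaller than $u_A$. We prove the following by induction on $\rho(A)$.

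\medskip\noindent
\emph{Claim. Let $A\in\cX$ and $\beta\in S_{\sigma+w_A}$, with $A,\sigma\in M_\beta$. Then every cocycle $z\in C(\beta,A^{[\beta]})$ dies at stationarily many $\alpha\in S_\sigma\cap\beta$.}

\medskip
\emph{Basic complexes.} By \eqref{eq.reflect}, it suffices to check that $C(\beta,A^{[\beta]})$ is acyclic. This is clear if $A$ is contractible. If $A$ is acyclic and bounded below, we are totalizing a double complex that is exact in the $q$-direction and has finitely many terms on each diagonal. If $A=k[0,\xi]$, then $\xi<\beta$, and we obtain the cochain complex of the simplex on $\beta$ relative to the non-empty simplex on $(\xi,\beta)$.

\smallskip
\emph{Short exact sequences.} By elementarity, we can choose the sequence in $M_\beta$. It gives long exact cohomology sequences at $\beta$ and at all large $\alpha\in C\cap\beta$. For any given class, the maps in these sequences commute with restriction to club many $\alpha$. Let $B$ and $B'$ be the complexes whose cohomology respectively follows and precedes that of $A$. We have $\beta\in S_{\sigma+w_{B'}+w_B}$. So the image of $[z]$ in the cohomology of $B$ dies at stationarily many $\alpha\in S_{\sigma+w_{B'}}\cap\beta$. For such $\alpha$, outside a non-stationary set, $[z|_\alpha]$ is the image of a class of $C(\alpha,B'^{[\alpha]})$. That class dies at stationarily many $\gamma\in S_\sigma\cap\alpha$, and hence so does $z$. Now use (Tr).

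\smallskip
\emph{Coproducts.} Let $A=\coprod_iA_i$, with the family in $M_\beta$, and let $z$ have length $\le n$. Since $u_A+n+1<w_A$, Lemma~\ref{lem.support} applies with $\sigma+u_A$ in place of $\sigma$. It gives stationarily many $\alpha\in S_{\sigma+u_A}\cap\beta$ for which $z|_\alpha$ is cohomologous in $C(\alpha,A^{[\alpha]})$ to a finite sum $z_1+\dots+z_m$. Here $z_j$ is a cocycle with values in $A_{i_j}^{[\alpha]}$, for some $i_j\in M_\alpha$. Put $w_j:=w_{A_{i_j}}$, so that $\alpha\in S_{\sigma+w_1+\dots+w_m}$. By the inductive hypothesis, $z_m$ dies at stationarily many elements of $S_{\sigma+w_1+\dots+w_{m-1}}\cap\alpha$. At each of these, apply the inductive hypothesis to the restriction of $z_{m-1}$, and continue in this way. A cocycle that has died remains dead on a club of smaller ordinals. So (Tr), or \eqref{eq.reflect} if $m=0$, shows that $z$ dies at stationarily many elements of $S_\sigma\cap\alpha$. One more application of (Tr) proves the claim.

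\medskip
Finally, take $A=k$, $\sigma=0$ and any $\beta\in S_{w_A}$. The constant $0$-cocycle $1$ dies nowhere, since $C(\alpha,k)$ vanishes in negative degrees. This contradicts the claim.
\end{proof}

\section{Counterexamples}\label{sec.examples}

We keep the notation of Section~\ref{sec.cocycles} and complete the proofs of the results stated in the Introduction.

\subsection{The derived category of a Boolean ring}

\begin{proof}[Proof of Theorem~\ref{thmB}(2)]
Let $R$ be the ring of locally constant $k$-valued functions on the ordinal space $[0,\kappa]$. Let $e_\alpha$ be the characteristic function of $[0,\alpha]$. The maximal ideal $\fm:=\bigcup_{\alpha<\kappa}e_\alpha R$ is flat and is not finitely generated. The modules $N$ with $\fm N=N$ form a Grothendieck category $\cB$, generated by the $e_\alpha R$.

The exact functor $j^*:=\fm\otimes_R-$ from $R$-modules to $\cB$ is right adjoint to the inclusion. The induced functor $j^*\colon\Der(R)\to\Der(\cB)$ has the right adjoint $j_*:=\mathbf R\!\Hom_R(\fm,-)$. Since $e_\alpha j_*V\cong e_\alpha V$ for all $\alpha$, we have $j^*j_*\cong\mathrm{id}$. Put
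\[
\cU:=\{X:j^*X\in\Der^{\le0}(\cB)\},\qquad\cV:=j_*\Der^{\ge1}(\cB).
\]
These classes are orthogonal, and the fibre of $X\to j_*\tau^{\ge1}j^*X$ lies in $\cU$. So $(\cU,\Sigma\cV)$ is a $t$-structure, and $j_*$ identifies its heart with $\cB$.

The ideal $\fm=\varinjlim e_\alpha R$ has the standard projective resolution with terms $\coprod_{\xi_0<\dots<\xi_p}e_{\xi_0}R$. For a complex $V$ in degrees $\ge1$, it gives $j_*V=C(\kappa,(e_\xi V)_{\xi<\kappa})$, where the transition maps are the multiplications by the $e_\xi$. By Lemma~\ref{lem.wc}, $j_*$ preserves coproducts of such complexes. Hence the $t$-structure is smashing.

We have $j_*(e_\alpha R)\cong e_\alpha R$. Thus the objects $\Sigma^{-1}e_\alpha R$ form a $\kappa$-chain in $\cV$, with homotopy colimit $\Sigma^{-1}\fm$. But $\Sigma^{-2}(R/\fm)\in\cU$, and
\[
\Hom(\Sigma^{-2}(R/\fm),\Sigma^{-1}\fm)=\Ext^1_R(R/\fm,\fm)\neq0,
\]
because $\fm$ is not a summand of $R$. So $\Sigma^{-1}\fm\notin\cV$.
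\end{proof}

The same example shows that Theorem~\ref{thm.delta} is sharp: all the functors $\Ext^n_R(\fm,-)$ preserve coproducts, although $\fm$ is not finitely generated.

\subsection{A presentable example}

The next construction is a presentable substitute for Positselski's coderived category of $\cG_\kappa$, with its standard $t$-structure \cite{Pos}.

\begin{proof}[Proof of Theorem~\ref{thmB}(1)]
Put $\lambda:=\kappa^+$. Let $\cG^0\subseteq\cG_\kappa$ be the subcategory of diagrams with at most $\kappa$ elements. These are the $\lambda$-presentable objects, and $\cG^0$ is Abelian and closed under $\lambda$-small coproducts. Let $\mathbf K$ be the stable $\infty$-category of complexes in $\cG^0$ up to homotopy. Let $\cN^0\subseteq\mathbf K$ consist of the complexes that lie in $\cN$, and let $\cA^0\subseteq\cN^0$ consist of the acyclic ones. Both are stable subcategories, closed under summands and $\lambda$-small coproducts.

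Let $\cE^0:=\mathbf K/\cA^0$. This is an essentially small stable $\infty$-category, whose homotopy category is the Verdier quotient \cite[Thm.\,I.3.3]{NS}. It has $\lambda$-small coproducts, and the quotient functor preserves them \cite[Sec.\,3.2]{Nee}. Hence it has all $\lambda$-small colimits. Short exact sequences of complexes give triangles in $\cE^0$, since their totalizations lie in $\cA^0$.

\smallskip
\emph{A $t$-structure on $\cE^0$.} Let $\cU^0$ and $\cV^0$ consist of the objects isomorphic to complexes concentrated in degrees $\le0$ and $\ge1$, respectively. For any complex $A$, the map $A/\tau^{\le0}A\to\tau^{\ge1}A$ is surjective with contractible kernel. So we have a triangle $\tau^{\le0}A\to A\to\tau^{\ge1}A$.

Let $U$ be a complex in degrees $\le0$, and represent a morphism $U\to V$ of $\cE^0$ by a roof $U\leftarrow U'\to V$. The complex $U'/\tau^{\le0}U'$ is acyclic and bounded below, so it lies in $\cA^0$. We may therefore replace $U'$ by $\tau^{\le0}U'$. If $V$ is in degrees $\ge1$, the morphism is then zero. If $U,V\in\cG^0$, both legs of the roof factor through $H^0(U')\cong U$, so the morphism comes from $\cG^0$. It follows that $(\cU^0,\Sigma\cV^0)$ is a $t$-structure with heart $\cG^0$. Clearly $\cV^0$ is closed under $\lambda$-small coproducts.

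\smallskip
\emph{Extension to $\cE:=\Ind_\lambda(\cE^0)$.} The $\infty$-category $\cE$ is presentable and stable, and the embedding $\cE^0\to\cE$ preserves $\lambda$-small colimits (\cite[Prop.\,5.3.5.14 and Thm.\,5.5.1.1]{HTT}, \cite[Prop.\,1.1.3.6]{HA}). Let $\cU$ and $\cV$ consist of the $\lambda$-filtered colimits of objects of $\cU^0$ and $\cV^0$, respectively. They are orthogonal, because the objects of $\cE^0$ are $\lambda$-compact. Taking $\lambda$-filtered colimits of truncation triangles shows that $\bt:=(\cU,\Sigma\cV)$ is a $t$-structure.

Since $\cV=(\cU^0)^\perp$, this class is closed under $\lambda$-filtered colimits. So the truncation functors preserve such colimits, and the heart is $\Ind_\lambda(\cG^0)\simeq\cG_\kappa$, a Grothendieck category. A $\lambda$-small coproduct of objects of $\cV$ is a colimit of $\lambda$-small coproducts of objects of $\cV^0$, indexed by a product of $\lambda$-filtered categories. Hence it lies in $\cV$. An arbitrary coproduct is a $\lambda$-filtered colimit of $\lambda$-small ones. Thus $\bt$ is smashing.

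\smallskip
\emph{The chain.} Let $Z$ be the homotopy colimit of the $\kappa$-chain $(k[0,\alpha])_{\alpha<\kappa}$ in the heart. It is a $\lambda$-small colimit, so it is built from the $k[0,\alpha]$ by $\lambda$-small coproducts and pushouts \cite[Sec.\,4.4.2]{HTT}. Therefore $Z$ is isomorphic in $\cE^0$ to an object of $\cN^0$. Suppose that $Z\in\Sigma\cV$. Then (F2) gives $Z\cong\varinjlim k[0,\alpha]=k$. Since $\cA^0\subseteq\cN^0$, this forces $k\in\cN$, against Proposition~\ref{prop.notN}. So $\Sigma\cV$, and with it $\cV$, is not closed under homotopy colimits of $\kappa$-chains.

Finally, $\cE$ is presented by a combinatorial stable model category, whose derivator computes the colimits of $\cE$ \cite[Prop.\,A.3.7.6 and Sec.\,4.2.4]{HTT}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corC}]
By Theorem~\ref{thmA}, a counterexample yields a cardinal that is greatly Mahlo in $\LL$, and one that is weakly compact in $\LL$ if the derivator is compactly generated. Conversely, Theorem~\ref{thmB} produces counterexamples from such cardinals. Applying both statements inside $\LL$ gives the equivalences.
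\end{proof}

\subsection{Coderived categories}

\begin{proof}[Proof of Theorem~\ref{thmD}]
The implication (1)$\Rightarrow$(2) is Theorem~\ref{thm.thick}, and (3)$\Rightarrow$(4) is trivial.

\smallskip\noindent
(2)$\Rightarrow$(3). The Positselski-coacyclic complexes form a thick subcategory of the (Ab.5) category of complexes. It is closed under coproducts and contains the contractible complexes. By (2) it is also closed under directed colimits, so it contains all Becker-coacyclic complexes.

\smallskip\noindent
(4)$\Rightarrow$(5). Let $\kappa$ be greatly Mahlo. Let $P(X)\to X$ be the canonical resolution of $X\in\cG_\kappa$ by coproducts of the projectives $k[0,\alpha]$, and let $Q(X)$ be the augmented complex. The functor $Q$ preserves directed colimits. So $Q(k)=\varinjlim Q(k[0,\alpha])$ is a directed colimit of contractible complexes. On the other hand, $P(k)$ is the union of its stupid truncations, so $P(k)\in\cN$ by \eqref{eq.tel}. As $k\notin\cN$, we get $Q(k)\notin\cN$. Hence $Q(k)$ is not Positselski-coacyclic in $\cG_\kappa$.

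Let $R$ be the ring obtained by adjoining a unit to the category algebra of $\kappa^{\rm op}$ over $k$, and let $e_\alpha\in R$ be the idempotent attached to $\alpha$. The functor $X\mapsto\coprod_\alpha X(\alpha)$ from $\cG_\kappa$ to $R$-modules preserves colimits. So it sends $Q(k)$ to a Becker-coacyclic complex. It has the retraction $N\mapsto(e_\alpha N)_\alpha$, which is exact and preserves coproducts, and therefore preserves Positselski-coacyclic complexes. Thus the image of $Q(k)$ is not Positselski-coacyclic.
\end{proof}

\begin{remark}
Our results decide Questions~\ref{q1} and~\ref{q2} in $\LL$, and they give the exact consistency strength of a negative answer. They do not decide these questions in every model of ZFC. Since the counterexamples only need a weakly greatly Mahlo cardinal, the models left aside are those that have no such cardinal although $\LL$ does. We have also not treated the analogue of Question~\ref{q2} for contraderived categories.
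\end{remark}

\end{document}
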